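# Recurrence networks of fractional Brownian motion are asymptotically one-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the recurrence network of a fractional Brownian motion (FBM) with Hurst index $H$ has fractal dimension $d_B\approx2-H$. We determine the behavior of this network rigorously as the number $N$ of nodes grows, for every $H\in(0,1)$, every fixed embedding dimension $m\ge2$, every fixed delay and every norm. First, we show that the connectivity threshold has order $\sqrt{\ln N}$. Next, we show that the rescaled degree distribution converges to a law with tail $\exp(-\Theta(x^{1/H}))$, that the clustering coefficient tends to $3/4$, and that the motif frequencies have explicit limits independent of $H$. Our main result is that the rescaled network converges to an interval carrying the occupation measure of the FBM, even at the connectivity threshold itself. In particular, $d_B=1$ for all $H$. Last, we show that $D(q)=1$ for $q\ge0$, while the sandbox dimensions tend to $1/H$ as $q\to-\infty$.

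## 1 Introduction

A time series can be studied by converting it into a graph. In a recurrence network, the nodes are delay vectors, and two nodes are linked when the vectors are close [1, 2]. For series with an invariant density, Donges *et al.* [3] expressed the usual network measures through that density. For independent points, the theory of random geometric graphs gives limit theorems for connectivity, subgraph counts and distances [4, 5]. FBM has no invariant density and its values are strongly dependent, so neither theory applies.

Liu *et al.* [6] simulated recurrence networks of FBM series of length $2^{12}$ with $0.4\le H\le0.95$, raising the threshold until the network became connected. They found $d_B\approx2-H$, the dimension of the graph of FBM. Zou *et al.* [7] argued that the findings of [6] come mainly from disregarding nonstationarity, and examined the stationary increments instead. Ramdani *et al.* [8] later analyzed the recurrence plots of these increments. The formula $2-H$ has also been reported for horizontal visibility graphs [9], which we do not consider. We know of no earlier limit theorem for the network of [6].

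In this work, we prove such theorems for each property measured in [6].

| Property | Simulations in [6] | Limit proved here, for all $H$ |
|---|---|---|
| Degree tail | exponential | $\exp(-\Theta(x^{1/H}))$ |
| Clustering coefficient | increasing in $H$ | $3/4$ |
| Motif frequencies | two superfamilies | one explicit distribution |
| $d_B$ | about $2-H$ | $1$ |
| $D(1)$, $D(2)$ | linear in $H$ | $1$ |
| Multifractality | strongest at $H=1/2$ | sandbox width $1/H-1$ |

The geometric reason is that a delay vector has no time coordinate. The vectors lie in a thin tube around the diagonal, so the network follows the *range* of the FBM rather than its graph. The main difficulty is that, at the connectivity threshold, outlying nodes are barely attached and might force long detours. Lemma 9 rules this out.

Section 2 defines the network and locates its connectivity threshold. Section 3 treats degrees, clustering and motifs. Sections 4 and 5 give the fractal and multifractal results, and Section 6 concludes.

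## 2 Recurrence network

Let $B$ be an FBM with $B_0=0$ and $\mathbb E(B_t-B_s)^2=|t-s|^{2H}$. Fix integers $m\ge2$ and $\tau\ge1$, and put
$$X_i=(B_i,B_{i+\tau},\dots,B_{i+(m-1)\tau}),\qquad 1\le i\le N .$$
Distinct nodes $i,j$ are linked if $\|X_i-X_j\|\le\varepsilon$. The norm is arbitrary, scaled so that $\mathbf 1=(1,\dots,1)$ has norm one. Let $d(i,j)$ be the shortest-path distance and $\varepsilon_c$ the least threshold giving a connected network. We call $B_i$ the *height* of node $i$, and $[\min_iB_i,\max_iB_i]$ the *range*. Its length is $R$.

Throughout, $u=\sqrt{\ln N}$, and "whp" means with probability tending to one. Positive constants $c,C$ may depend on fixed parameters, but not on $N$, $\varepsilon$ or the box radius. By self-similarity, we may couple the networks so that $b(t)=N^{-H}B_{Nt}$ is the same FBM for all $N$. Then $R/N^H$ converges to the length of $b([0,1])$, which is almost surely positive.

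We use the representation [10]
$$B_t=c_H\int\big[(t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big]\,dW_s .$$
Let $\mathcal F_t$ be generated by the increments of the Brownian motion $W$ up to time $t$. For $0\le s<t$,
$$B_t\text{ given }\mathcal F_s\text{ is Gaussian with variance }\tfrac{c_H^2}{2H}(t-s)^{2H}. \tag{1}$$

Put $m'=(m-1)\tau$, $Y_i=(B_{i+k}-B_i)_{k=1}^{m'}$ and $Z_i=(B_i,Y_i)$. Let $\Sigma$ be the covariance matrix of $Y_i$, which is nonsingular by (1). We use the norms $|y|=(y^T\Sigma^{-1}y)^{1/2}$ and $|(x,y)|=|x|+|y|$. We have $X_i=B_i\mathbf 1+AY_i$ for a fixed linear map $A$. Choose $a\ge1$ with $\|Ay\|\le a|y|$, so that
$$\big|\,\|X_i-X_j\|-|B_i-B_j|\,\big|\le a|Y_i-Y_j|. \tag{2}$$
Since $\Sigma_{11}=1$, we have $|y_1|\le|y|$. Gaussian tail bounds therefore give, whp and for all $0\le i,j\le N$,
$$|B_{i+1}-B_i|\le|Y_i|\le2u,\qquad |B_j-B_i|\le3u|j-i|^H. \tag{3}$$
In particular, every level in the range is within $2u$ of a height.

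**Theorem 1.** *There is $c_0>0$ such that whp $c_0u\le\varepsilon_c\le6au$.*

*Proof.* By (2) and (3), consecutive nodes are linked at threshold $6au$.

For the lower bound, let $V_i=(B_{i+\tau}-B_i)/\tau^H$. This is a standard stationary Gaussian sequence. Its correlations satisfy $\gamma_k=O(k^{2H-2})$ and $\bar\gamma=\sup_{k\ge1}|\gamma_k|<1$. Since $\gamma_k\ln k\to0$, Berman's theorem [11] gives $\max_{i\le N}V_i/u\to\sqrt2$ in probability.

For $0<\alpha<1$, call $i$ *extreme* if $V_i\ge\sqrt{2\alpha}\,u$. If $j=i+k$, then
$$\mathbb P\big(V_i+V_j\ge2\sqrt{2\alpha}\,u\big)\le N^{-2\alpha/(1+\gamma_k)}.$$
The covariance of $B_j-B_i$ with $V_i+V_j$ is $O(1+k^{2H-1})=o(k^H)$. Hence there is $k_0$ such that, for $k\ge k_0$, the variance of $B_j-B_i$ given $V_i+V_j$ is at least $k^{2H}/2$, and $|\gamma_k|\le H/4$. The expected number of extreme pairs with $|B_i-B_j|\le u^2$ is thus at most
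$$k_0N^{1-2\alpha/(1+\bar\gamma)}+Cu^2N^{2-H-2\alpha/(1+H/4)}.$$
Both exponents are negative when $\alpha$ is close to one.

Let $i$ maximize $V_i$. Then whp every $j\ne i$ has either $|B_i-B_j|>u^2$ or $V_i-V_j\ge(1-\sqrt\alpha)u$. Both differences are linear functions of $X_i-X_j$. So $i$ is isolated at threshold $c_0u$ for a small $c_0$. ∎

Thresholds below may depend on the sample. We call $\varepsilon$ *admissible* if $\varepsilon\ge\varepsilon_c$ and $\varepsilon/N^H\to0$ in probability. This includes $\varepsilon_c$ itself. In [6], $\varepsilon_c$ is rounded up to a grid proportional to the sample standard deviation. Theorems 7 and 8 hold for all $\varepsilon\ge\varepsilon_c$ and so cover that choice too.

## 3 Fundamental topological properties

For independent points, subgraph counts are governed by the sampling density [4]. Here its role is played by the local time $L$ of $b$, defined by $\int_0^1\varphi(b(t))\,dt=\int\varphi(x)L(x)\,dx$. It is almost surely continuous with compact support [12]. Approximations of local time by discrete sums are well known [13], and we prove the form we need. Put
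$$f_N(x)=N^{H-1}\#\{i:|B_i-N^Hx|\le\tfrac12\},\qquad n_i(r)=\#\{j:|B_j-B_i|\le r\}.$$

**Lemma 2.** *For every integer $p\ge2$, $\|f_N-L\|_p\to0$ in probability. Moreover, for all $r\ge1$ and integers $p\ge1$,*
$$\frac1N\sum_i\Big(\frac{n_i(r)}N\Big)^p\le C\Big(\frac r{N^H}\Big)^p\|f_N\|_{p+1}^{p+1}. \tag{4}$$

*Proof.* Successive conditioning with (1) gives
$$\mathbb E\|f_N\|_p^p\le CN^{p(H-1)-H}\sum_{i_1\le\dots\le i_p}\ \prod_{k=2}^p(1+i_k-i_{k-1})^{-H}\le C .$$
Also,
$$\mathbb E\|f_N\|_2^2=N^{H-2}\sum_{i,j}\mathbb E(1-|B_i-B_j|)_+\longrightarrow\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_0^1\frac{ds\,dt}{|s-t|^H},$$
and the limit equals $\mathbb E\|L\|_2^2$ by Plancherel's theorem. For continuous $\varphi$ of compact support, $\int\varphi f_N\to\int\varphi L$ boundedly. So $f_N\to L$ weakly in $L^2(\Omega\times\mathbb R)$, and convergence of the norms makes this strong. Interpolation between the exponents $2$ and $2p$ proves the first claim.

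For (4), cut the line into intervals $I_k$ of length $r$, and let $\pi_k$ be the fraction of heights in $I_k$. The left side is at most
$$\sum_k\pi_k(\pi_{k-1}+\pi_k+\pi_{k+1})^p\le3^p\sum_k\pi_k^{p+1}.$$
Now $\pi_k$ is at most the integral of $f_N$ over $N^{-H}(I_k+[-\frac12,\frac12])$. These sets have bounded overlap, so Hölder's inequality gives (4). ∎

In the rest of this section, $\varepsilon$ is admissible, $\kappa=\varepsilon N^{1-H}$ and $L_i=L(b(i/N))$. Let $F$ be a connected graph on $\{0,\dots,p\}$. Let $t_F(i)$ count the embeddings of $F$ as an induced subgraph that send $0$ to $i$. Let $v_F$ be the volume of the set of $(x_1,\dots,x_p)$ for which, with $x_0=0$, the pairs satisfying $|x_k-x_l|\le1$ are exactly the edges of $F$.

**Lemma 3.** *In probability, $\frac1N\sum_i|\kappa^{-p}t_F(i)-v_FL_i^p|\to0$.*

*Proof.* Call $i$ *ordinary* if $|Y_i|\le\sqrt u$. The expected fraction of other nodes tends to zero. By passing to subsequences, we may assume that almost surely this fraction tends to zero, $w=\varepsilon/N^H\to0$, the convergences of Lemma 2 hold, and (3) and the bounds of Theorem 1 hold eventually. Fix such a sample.

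Define $g_N$ like $f_N$, using only ordinary nodes. Then $0\le g_N\le f_N$ and $\|f_N-g_N\|_1\to0$, so $\|g_N-L\|_2\to0$ by interpolation.

For a bounded interval $I$, let $n_I(i)$ count the ordinary $j$ with $(B_j-B_i)/\varepsilon\in I$. Let $I^\pm$ be $I$ lengthened or shortened by $1/(2\varepsilon)=o(1)$ at each end. Then $n_I(i)/\kappa$ lies between the integrals of $g_N/w$ over the two sets $b(i/N)+wI^\pm$. Uniform continuity of $L$ gives
$$\Big|\frac{n_I(i)}\kappa-|I|L_i\Big|\le o(1)+\frac1w\int_{|x-b(i/N)|\le Cw}|g_N-L|\,dx .$$
By the Cauchy–Schwarz and Young inequalities, the average over $i$ of the last term is at most $C\|f_N\|_2\|g_N-L\|_2\to0$. The same argument with $f_N$ gives the same limit when all $j$ are counted.

Thus, around a uniformly chosen $i$, the rescaled heights are asymptotically uniform with density $\kappa L_i$. Nodes that are not ordinary contribute $o(\kappa)$ to any bounded window. By (2), each edge changes the height by at most $C\varepsilon$, and for ordinary nodes $\|X_j-X_{j'}\|=|B_j-B_{j'}|+o(\varepsilon)$.

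The set defining $v_F$ is bounded and has a null boundary. Approximate it from inside and outside by finite unions of rectangles. Tuples with repeated nodes are negligible because $\kappa\to\infty$. We obtain $\kappa^{-p}t_F(i)-v_FL_i^p\to0$ in probability with respect to $i$. Finally $t_F(i)\le n_i(C\varepsilon)^p$, so (4) with exponent $2p$ gives uniform integrability. ∎

### 3.1 Degree distribution

Exponential degree distributions were fitted in [6]. To find the limiting tail, we use a result of Chen *et al.* [14, Theorem 2.1]: there is $\theta\in(0,\infty)$ such that $x^{-1/H}\ln\mathbb P(L(0)\ge x)\to-\theta$ as $x\to\infty$.

**Theorem 4.** *The degrees $k_i$ satisfy $\frac1N\sum_i|k_i/(2\kappa)-L_i|\to0$ in probability. For a uniformly chosen node, $k_i/(2\kappa)$ converges in law to $\Lambda=L(b(U))$, where $U$ is uniform on $[0,1]$ and independent of $b$. As $x\to\infty$,*
$$e^{-(\theta+o(1))x^{1/H}}\le\mathbb P(\Lambda\ge x)\le e^{-(\theta/2+o(1))x^{1/H}}.$$

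*Proof.* The first two claims follow from Lemma 3 for a single edge, where $v_F=2$.

Given $U=t$, split the local time at time $t$. Stationarity of increments, time reversal and scaling give $\Lambda=t^{1-H}\Lambda_1+(1-t)^{1-H}\Lambda_2$, where each $\Lambda_k$ has the law of $L(0)$. The two coefficients sum to at most $2^H$. Hence, for $0<\eta<1$,
$$\eta\,\mathbb P\big(L(0)\ge(1-\eta)^{H-1}x\big)\le\mathbb P(\Lambda\ge x)\le2\,\mathbb P\big(L(0)\ge2^{-H}x\big).$$
Apply [14] and let $\eta\to0$. ∎

Since $1/H>1$, this tail is lighter than every exponential.

### 3.2 Clustering coefficient

Let $\mathcal C_i$ be the fraction of pairs of neighbors of $i$ that are linked, with $\mathcal C_i=0$ if $k_i<2$. Let $\mathcal C$ be its average over $i$. The limit below is the known value for geometric graphs on a line [15].

**Theorem 5.** *For every $H$, $\mathcal C\to3/4$ in probability.*

*Proof.* For the triangle $F$ we have $v_F=3$ and $\mathcal C_i=t_F(i)/(k_i(k_i-1))$. By Lemma 3, $\mathcal C_i=3/4+o(1)$ for all but $o(N)$ of the nodes with $L_i>\eta$. The fraction of nodes with $L_i\le\eta$ is asymptotically at most $\int L\,1_{\{L\le\eta\}}$, which vanishes as $\eta\to0$. ∎

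### 3.3 Motif distribution

The frequency of a motif is its share among the connected induced subgraphs of the same size.

**Theorem 6.** *Place $p+1$ points on a line with independent uniform $[0,1]$ gaps, and link points at distance at most one. The frequency of a motif $F$ with $p+1$ nodes converges in probability to the probability that this graph is isomorphic to $F$. For four nodes, the limits are as follows.*

| Path | Triangle with a pendant edge | Complete graph minus an edge | Complete graph | Star | Cycle |
|---|---|---|---|---|---|
| $1/3$ | $1/3$ | $1/6$ | $1/6$ | $0$ | $0$ |

*Proof.* By Lemma 3, the number of induced copies of $F$, divided by $N\kappa^p$, tends to $(v_F/|\mathrm{Aut}\,F|)\int L^{p+1}$. Ordering the points shows that $v_F/|\mathrm{Aut}\,F|$ is the volume of the gap vectors that produce $F$. Connected graphs correspond exactly to gap vectors in $[0,1]^p$, and the factor $\int L^{p+1}$ cancels in the frequency.

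For gaps $x,y,z$, we get the path when $x+y>1$ and $y+z>1$. This has probability $\int_0^1y^2dy=1/3$. Exactly one of these inequalities holds with probability $2\int_0^1y(1-y)dy=1/3$, giving the triangle with a pendant edge. The complete graph requires $x+y+z\le1$, which has probability $1/6$. In the remaining case, only the edge between the two end points is missing. ∎

The superfamily found in [6] for $H\le0.6$ ranks the star above the complete graph. It therefore disappears for long series.

## 4 Fractal dimension

Following the box-covering approach of [16, 17] used in [6], let $N_B(\ell)$ be the least number of graph balls of radius $\ell$ that cover the network. The dimension $d_B$ is the exponent in $N_B(\ell)\propto\ell^{-d_B}$. We first show that $d_B=1$ over the whole range of scales.

**Theorem 7.** *Whp, for all $\varepsilon\ge\varepsilon_c$ and all integers $\ell\ge1$,*
$$c\Big(1+\frac R{\varepsilon\ell}\Big)\le N_B(\ell)\le C\Big(1+\frac R{\varepsilon\ell}\Big).$$

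*Proof.* By (2) and (3),
$$\varepsilon\,d(i,j)\ge\|X_i-X_j\|\ge|B_i-B_j|-4au. \tag{5}$$
Given a covering, every level in the range is thus within $\varepsilon\ell+6au$ of the height of a center. By Theorem 1, this is at most $C\varepsilon\ell$, which proves the lower bound.

Cut the height axis into intervals of length $\varepsilon/2$. Cut $\{|y|\le2u\}$ into a bounded number of sets of diameter at most $c_0u/(2a)$. By (2), the nodes in each product set form a clique. Hence
$$\text{nodes with heights in an interval }J\text{ are covered by }C(1+|J|/\varepsilon)\text{ cliques.} \tag{6}$$
A shortest path has at most two nodes in any clique.

Take a maximal set of nodes at mutual distances greater than $\ell$. The balls of radius $\ell$ around them cover the network. If there are at least two such nodes, each starts a shortest path with $\lceil\ell/2\rceil$ nodes. These paths are at mutual distance at least two, so no clique meets two of them. Each path meets at least $\ell/4$ of the cliques. Now (6) gives the upper bound. ∎

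Our main theorem determines the distances themselves.

**Theorem 8.** *Fix $\eta_0>0$. Whp, for all $\varepsilon\ge\varepsilon_c$ and all nodes $i,j$,*
$$|B_i-B_j|-4au\le\varepsilon\,d(i,j)\le(1+\eta_0)|B_i-B_j|+\varepsilon+u^{16}.$$

To prove it, we show that the tube fills from its axis outward. Fix $0<\eta<1/2$. Tile $\mathbb R\times\mathbb R^{m'}$ by translates of a cube of diameter $\eta u$, and keep the cubes that meet $\{|y|\le2u\}$. Write $(x_Q,y_Q)$ for the center of $Q$. Say that $Q'$ lies *under* $Q$ if
$$|x_Q-x_{Q'}|\le3u\quad\text{and}\quad|y_{Q'}|\le|y_Q|-3\eta u .$$
Each cube lies under a bounded number of others. Call node $i$ *exposed* if some cube under the cube of $Z_i$ contains none of $Z_1,\dots,Z_N$.

**Lemma 9.** *Whp, every interval of length $u^{20}$ contains the heights of at most $4u^4$ exposed nodes.*

*Proof.* We first compare conditional densities. Let $K=\lceil u^2\rceil$ and $i\ge K$. Let $\hat B_i,\hat Y_i$ be the conditional means given $\mathcal F_{i-K}$. Gaussian regression gives
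$$B_i=\hat B_i+\sigma\zeta_i,\qquad Y_i=\hat Y_i+\beta\zeta_i+Y_i' .$$
Here $\sigma=cK^H$, the variable $\zeta_i$ is standard normal, and $\zeta_i$, $Y_i'$ and $\mathcal F_{i-K}$ are independent. Neither $\beta$ nor the laws of $\hat Y_i$ and $Y_i'$ depend on $i$.

We have $Y_i=\int g(i-t)\,dW_t$ for a fixed square-integrable kernel $g$. Therefore $\varsigma^2:=\mathbb E|\hat Y_i|^2=\int_K^\infty|g|^2\to0$. The corresponding kernel of $\zeta_i$ is $\sqrt{2H}K^{-H}t^{H-1/2}1_{(0,K)}(t)$, which tends weakly to zero in $L^2$. So $\beta\to0$, and $\mathrm{Cov}(Y_i')\to\Sigma$. By Gaussian tail bounds, whp for all $K\le i\le N$,
$$|\zeta_i|\le2u,\qquad|\hat Y_i|\le2\varsigma u. \tag{7}$$

Let $p_i(x,y)$ be the density of $Z_i$ given $\mathcal F_{i-K}$, and put $z=(x-\hat B_i)/\sigma$. If $|\hat Y_i|\le2\varsigma u$, then uniformly for $|z|,|y|\le3u$,
$$\ln p_i(x,y)=\text{const}-\tfrac12z^2-\tfrac12|y|^2+o(u^2).$$
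Let $Q'$ lie under $Q$, let $(x,y)\in Q$ have $|z|\le2u$, and let $(x',y')\in Q'$. Then $|y|^2-|y'|^2\ge\eta^2u^2$. Replacing $x$ by $x'$ changes $z^2$ by $O(u^2/\sigma)=o(u^2)$. So, for large $N$,
$$p_i(x,y)\le N^{-\eta^2/3}\,p_i(x',y'). \tag{8}$$

Next fix an interval $J$ of length $2u^{20}$, and one residue class of indices $i\ge K$ modulo $K+m'$. Let $\mathcal E_i$ consist of the cubes with $x_Q$ within $4u$ of $J$ that contain no earlier $Z_j$ of this class. This set is $\mathcal F_{i-K}$-measurable. Define two indicators:

- $\xi_i'=1$ if $Z_i$ falls in a cube of $\mathcal E_i$.
- $\xi_i=1$ if (7) holds at $i$ and some cube of $\mathcal E_i$ lies under the cube of $Z_i$.

A cube is entered for the first time at most once, so $\sum\xi_i'\le Cu^{19}$. Integrating (8) gives
$$\mathbb E(\xi_i\mid\mathcal F_{i-K})\le\lambda\,\mathbb E(\xi_i'\mid\mathcal F_{i-K}),\qquad\lambda=CN^{-\eta^2/3}.$$
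For $\xi,\xi'\in\{0,1\}$ and $4\lambda\le1$, we have $e^{\xi-4\lambda\xi'}\le1+2\xi-2\lambda\xi'$. Thus $\mathbb E(e^{\xi_i-4\lambda\xi_i'}\mid\mathcal F_{i-K})\le1$.

Both indicators are measurable with respect to $\mathcal F_{i+m'}$, which is the conditioning field for the next index in the class. Iterating gives $\mathbb E\exp(\sum\xi_i-4\lambda\sum\xi_i')\le1$. Since $4\lambda\sum\xi_i'\le1$ for large $N$,
$$\mathbb P\Big(\sum\xi_i\ge3u^2\Big)\le eN^{-3}.$$

Take a union bound over the classes and over the $O(N)$ intervals $J=[ku^{20},(k+2)u^{20}]$ that meet $[-3uN^H,3uN^H]$. Under (3) and (7), every exposed $i\ge K$ with height in $J$ has $\xi_i=1$. So $J$ contains the heights of at most $3u^2(K+m')+K\le4u^4$ exposed nodes. ∎

*Proof of Theorem 8.* The lower bound is (5). For the upper bound, assume $B_i\le B_j$, and work on the events of (3), Theorem 1 and Lemma 9. These do not depend on $\varepsilon$.

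Suppose first that $\varepsilon>u^2$. For every level $x$ in the range, some delay vector is within $4au$ of $x\mathbf 1$. Using levels spaced by $\varepsilon-8au$ gives $d(i,j)\le(B_j-B_i)/(\varepsilon-8au)+1$, which suffices.

Now let $\varepsilon\le u^2$, and take $\eta\le c_0/(40a)$. Say that node $k$ *represents* level $x$ if $|Z_k-(x,0)|\le10\eta u$. Put $h=\varepsilon-20a\eta u\ge\varepsilon/2$. Representatives of levels at most $h$ apart are equal or linked.

(i) *A level $x$ in the range has a representative if no exposed node has height within $2u$ of $x$.* Choose $k$ with $x$ between $B_k$ and $B_{k+1}$, so that $|B_k-x|\le|Y_k|\le2u$. If $|Y_k|\le5\eta u$, then $k$ represents $x$. Otherwise the cube of $(x,0)$ lies under that of $Z_k$, so it is occupied.

(ii) *A node $k$ that is not exposed is within $C$ steps of a representative of $B_k$.* We may assume $|Y_k|>5\eta u$. The cubes containing the points $(B_k,tY_k)$, for $0\le t\le1-5\eta u/|Y_k|$, lie under that of $Z_k$. So they are occupied. Move from $Z_k$ to $(B_k,0)$ in steps of length $5\eta u$, the last possibly shorter, and choose a node in each cube reached. Consecutive nodes are equal or linked because $7a\eta u\le\varepsilon$.

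(iii) *Nodes whose heights differ by at most $u^3$ are within $Cu^7$ steps.* Call $x\in\mathbb R$ *clean* if no exposed node has height within $2u^3$ of $x$. For clean $x$, (i) and (ii) show that any two nodes of the slab $\Pi_x=\{k:|B_k-x|\le u^3\}$ are within $Cu^2$ steps. By Lemma 9,
$$\text{the unclean levels in an interval of length }u^{19}\text{ lie in at most }4u^4\text{ intervals of length }4u^3. \tag{9}$$
So there is a clean level $x_+$ at most $u^8$ above the larger height, and a clean level $x_-$ at most $u^8$ below the smaller.

Since $\varepsilon\ge\varepsilon_c$, the two nodes are joined by a shortest path. Each edge changes the height by at most $\varepsilon+4au\le u^3$. Hence any excursion of the path above $x_+$ starts and ends in $\Pi_{x_+}$. It has at most $Cu^2$ steps and stays below $x_++Cu^5$. The same argument applies at $x_-$. The heights on the path therefore lie in an interval of length $3u^8$, and (6) bounds its length by $Cu^7$.

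To finish, divide $[B_i,B_j]$ by levels spaced $h$ apart, the last gap possibly shorter. Choose a representative for each clean level, and a node with height within $2u$ for each other level. By (9), at most $Cu^6(1+(B_j-B_i)/u^{19})$ of the levels are unclean. Passing between consecutive clean levels takes at most one step. Apply (iii) to the other passages and to the connections with $i$ and $j$. This gives
$$d(i,j)\le\frac{B_j-B_i}h+Cu^{13}\Big(1+\frac{B_j-B_i}{u^{19}}\Big).$$
Multiply by $\varepsilon\le u^2$ and note that $\varepsilon/h\le1+40a\eta/c_0$. Taking $\eta$ small proves the theorem. ∎

**Corollary 10.** *For admissible $\varepsilon$, the network with metric $\varepsilon N^{-H}d$ and the uniform measure on nodes converges in probability, in the Gromov–Hausdorff–Prokhorov sense, to the interval $b([0,1])$ with measure $L(x)\,dx$. Its diameter is $(1+o(1))R/\varepsilon$. If $\ell/u^{16}\to\infty$ and $\varepsilon\ell/N^H\to0$, then, in probability,*
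$$N_B(\ell)=(1+o(1))\,\frac{R}{2\varepsilon\ell}.$$

*Proof.* By Theorem 8, the map $i\mapsto b(i/N)$ distorts rescaled distances by $o(1)$. Its image becomes dense in $b([0,1])$, and the image of the uniform measure converges to $L(x)\,dx$. This gives the first two claims. Theorem 8 also shows that a ball of radius $\ell$ lies between two height slabs of half-width $(1\pm o(1))\varepsilon\ell$. Heights are $2u$-dense in the range, so the last claim follows. ∎

A delay estimated from a nonstationary series may grow with the length of the series [7]. The exponent one persists for slowly growing delays. It also persists for delays proportional to $N$ when $mH>2$.

**Proposition 11.** *Let $m$ be fixed and let $\tau=\tau_N$ be deterministic. The following hold whp.*

(a) *If $\tau=N^{o(1)}$ and $\varepsilon\ge\max(1,\varepsilon_c)$, then $N_B(\ell)=N^{o(1)}(1+R/(\varepsilon\ell))$ for all $\ell\ge1$.*

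(b) *Let $\tau\ge N^\alpha$, where $0<\alpha\le1$ and $H+\alpha H(m-1)>2$. If $\varepsilon_c\le\varepsilon\le N^{o(1)}$, then $N_B(\ell)=N^{1+o(1)}/\ell$ for $1\le\ell\le N$.*

*Proof.* (a) Whp all the vectors $X_i-B_i\mathbf 1$ lie in a ball of $\mathbb R^m$ of radius $C\tau^Hu=N^{o(1)}$. The proof of Theorem 7 then applies with constants of size $N^{o(1)}$.

(b) Consecutive nodes still give $\varepsilon_c\le Cu$, so such thresholds exist. Let $j=i+k$ and $1\le l<m$. Condition the coordinate $B_{j+l\tau}-B_{i+l\tau}$ on $\mathcal F_{j+l\tau-\min(k,\tau)}$, which determines $B_{i+l\tau}$ and all earlier coordinates. Since $\min(k,\tau)\ge k^\alpha$, (1) gives, for deterministic $\bar\varepsilon$,
$$\mathbb P(\|X_i-X_j\|\le\bar\varepsilon)\le C\bar\varepsilon^{\,m}k^{-H-\alpha H(m-1)}.$$
Take $\bar\varepsilon=N^{o(1)}$ bounding $\varepsilon$, and fix $\eta>0$. The sum of $|i-j|$ over edges with $|i-j|>N^\eta$ has expectation $o(N)$. So whp $d(1,N)\ge N^{1-\eta}/2$. A ball of radius $\ell$ contains at most $2\ell+1$ nodes of a shortest path, so $N_B(\ell)\ge N^{1-\eta}/(6\ell)$. The disjoint paths in the proof of Theorem 7 give $N_B(\ell)\le2N/\ell$. ∎

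## 5 Multifractal analysis

We return to a fixed delay. Generalized dimensions measure how unevenly the nodes are spread. In [6] they are computed from $\sum\mu(\text{box})^q$, where $\mu$ is the fraction of nodes in a box. For $q<0$, this sum is sensitive to how overlapping balls share their nodes. We therefore also use the sandbox sum of Tél *et al.* [18], adapted to networks in [19]:
$$S(q)=\frac1N\sum_i\mu_i^{\,q-1},\qquad D_N(q)=\frac{\ln S(q)}{(q-1)\ln\delta}.$$
Here $\mu_i$ is the fraction of nodes within distance $\ell$ of $i$, and $D_N(1)$ is defined by continuity. We put $r=\varepsilon\ell$ and $\delta=r/N^H$. By Corollary 10, $\delta$ has the order of $\ell$ divided by the diameter, which is the normalization in [6].

**Theorem 12.** *Let $\varepsilon\ge\varepsilon_c$ and $r=N^{s+o(1)}$, where $0<s<H$. The following hold in probability.*

(a) *For $q\ge0$, $D_N(q)\to1$. The same is true with $\sum\mu(\mathrm{box})^q$ in place of $S(q)$, for any partition into $O(N_B(\ell))$ boxes that each lie in a ball of radius $\ell$.*

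(b) *For $q<0$,*
$$\max\Big\{1,\frac{|q|}{H(1+|q|)}\Big\}-o(1)\le D_N(q)\le\frac{1+|q|/H}{1+|q|}+o(1).$$

(c) *For $H=1/2$, $D_N(q)$ tends to $1$ if $q\ge-1$, and to $2q/(q-1)$ if $q\le-1$.*

*Proof.* Since $r$ is a power of $N$ and $d$ is an integer, Theorem 8 gives
$$n_i(r/2)\le N\mu_i\le n_i(2r)\quad\text{for all }i. \tag{10}$$

(a) Cut the range into intervals of length $r/2$. The nodes of each interval contribute at most one to $\sum_i1/n_i(r/2)$. So $S(0)\le2+2R/r$, and $D_N(0)\le1+o(1)$. By (4) and (10), $D_N(p+1)\ge1-o(1)$ for all integers $p\ge1$. The power-mean inequality makes $D_N$ nonincreasing in $q$, which proves the claim.

For a partition, replace $\mu_i$ by the mass of the box containing $i$, which is at most $n_i(4r)/N$. Then $S(q)$ becomes the box sum, and Theorem 7 bounds $S(0)$.

(b) By (3), for every $\rho>0$,
$$n_i(\rho)\ge\min\{N,(\rho/3u)^{1/H}\}. \tag{11}$$
Thus $\min_i\mu_i\ge\delta^{1/H}N^{-o(1)}$, and
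$$S(q)\le S(0)(\min_i\mu_i)^q\le\delta^{q/H-1}N^{o(1)}.$$
This is the upper bound.

For the lower bound we use Molchan's theorem [20]: $\mathbb P(\sup_{|t|\le T}B_t<1)=T^{-1+o(1)}$ as $T\to\infty$. Let $\mathrm{Top}(\rho)$ be the set of nodes with height within $\rho$ of the maximum, and let $\rho$ be a fixed positive power of $N$. By the Gaussian tail of the supremum, whp $B$ oscillates by at most $u^2$ on each $[i,i+1]$ with $i\le N$. Then $j\in\mathrm{Top}(\rho)$ implies
$$B_{j+t}-B_j<2\rho\quad\text{for }|t|\le t_j:=\min(j-1,N-j).$$
By scaling, this event has probability at most $C(\rho^{1/H}/(1+t_j))^{1-\eta}$ for any fixed $\eta\in(0,1)$. Summing over $j$ and using Markov's inequality gives $|\mathrm{Top}(\rho)|\le\rho^{1/H}N^{o(1)}$.

Taking $\rho=N^{s+\eta}$ with $\eta$ arbitrarily small, and using (11), we find that $\mathrm{Top}(r)$ and $\mathrm{Top}(3r)$ both have $r^{1/H}N^{o(1)}$ nodes. By (10),
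$$S(q)\ge\frac{|\mathrm{Top}(r)|}N\Big(\frac{|\mathrm{Top}(3r)|}N\Big)^{q-1}=\delta^{q/H}N^{o(1)}.$$
Together with $D_N(q)\ge D_N(0)$, this proves (b).

(c) It remains to bound $S(q)$ from above for $q<0$. We use a counting argument, which is a discrete relative of Mönch's approach to small local times [21]. Let $\rho=N^{s-\eta}$ with $0<\eta<s$. Let $P(T,v)$ be the probability that $|B_j|\le\rho$ for at most $v$ integers $j\in[0,T]$.

Consider the integers $i\in[0,T]$ for which at most $v$ integers $j\in[i,i+T]$ have $|B_j-B_i|\le\rho$. An interval of length $\rho$ contains the heights of at most $v$ of them, because the earliest counts them all. Taking expectations gives
$$(T+1)P(T,v)\le Cv(1+\sqrt T/\rho).$$
Hence, for $v\ge v_0:=(\rho/3u)^2$,
$$P(T,v)\le\frac{Cu^2v}{\rho\sqrt{T+1}},$$
the bound being trivial when $T+1<\rho^2$. Brownian increments before and after time $i$ are independent, so
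$$\sum_i\mathbb P(n_i(\rho)\le v)\le\sum_iP(i-1,v)P(N-i,v)\le Cu^4v^2/\rho^2 .$$
By (11), whp all $n_i(\rho)\ge v_0$. Group their values dyadically. Then (10) and Markov's inequality give
$$S(q)\le N^{-q+o(1)}\sum_{v=2^kv_0,\ k\ge0}v^{q-1}\min\Big\{N,\frac{v^2}{\rho^2}\Big\}\le N^{o(1)}\max\Big\{\Big(\frac\rho{\sqrt N}\Big)^{2q},\Big(\frac\rho{\sqrt N}\Big)^{q-1}\Big\}.$$
Letting $\eta\to0$ matches the lower bound in (b). ∎

Both bounds in (b) tend to $1/H$ as $q\to-\infty$. The width $D(-\infty)-D(\infty)$ is therefore $1/H-1$, which is strictly decreasing in $H$. The sandbox version of the index $D(-10)-D(10)$ used in [6] tends to $9/11$ at $H=1/2$, and it is asymptotically larger for every $H<1/2$.

## 6 Conclusions

For fixed embedding parameters, the recurrence network of FBM becomes connected at a threshold of order $\sqrt{\ln N}$. At that threshold it already converges, after rescaling, to an interval. Its fractal, information and correlation dimensions equal one, and its clustering coefficient and motif frequencies are those of a geometric graph on a line. The relation $d_B\approx2-H$ therefore does not persist for long series.

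The network still determines $H$. At $\varepsilon_c$, its diameter has order $N^H/\sqrt{\ln N}$ and its mean degree has order $N^{1-H}\sqrt{\ln N}$. The exponent of the degree tail and the dimension $D(-\infty)$ both equal $1/H$.

These results are asymptotic, and they do not assess the numerical fits at length $2^{12}$. We have not determined a sharp constant for $\varepsilon_c$, the exact $D(q)$ at finite $q<0$ when $H\ne1/2$, or the dimension for growing delays outside Proposition 11.
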